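\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\mathop{\mathbb{E}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf [#1]}\ \itshape}{\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Comment on heat and entropy in Landauer's principle: the least heat of a
quantum operation cannot be computed}
(following H. Touchette's Comment of 19 Feb 1999 on {\tt chao-dyn/9902012}).
\medskip

Touchette argues that two forms of Landauer's principle have the same content:
[L], that erasing a bit releases heat $kT\ln 2$, and [IF], due to Ishioka and
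Fuchikami, that it generates entropy $k\ln 2$. His reason is that the heat can
be deduced from the entropy balance of the memory. This recipe gives the least
heat of every classical logical operation (Maroney, {\it Phys. Rev.} E 79,
031105, 2009). For a quantum operation it is known to give only a lower bound,
and one may hope to complete it by a correction term. We prove that no
computable correction exists, even a very rough one. {\it No algorithm can
distinguish operations that need no heat from operations that need almost as
much as erasing the whole memory.}

To state this precisely, take a memory of $n$ qubits, put $d=2^n$, and set
$k=T=1$. An operation is a completely positive, trace-preserving map $\N$ on
$d\times d$ matrices. A {\em device} applies a unitary $U$ to the memory and to
an environment of any finite dimension, initially in a state $\gamma$. It
performs the operation $\N'(\rho)=\Tr_{\rm env}U(\rho\otimes\gamma)U^\dagger$.
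The environment consists of a bath, in the Gibbs state of an arbitrary
Hamiltonian, and possibly an independent auxiliary system in any state. Costs
are evaluated on the uniformly random input $\one/d$, for which the auxiliary
must be returned to its initial reduced state. The heat $q$ is the mean energy
gained by the bath, and the least heat of $\N$ is
\[
Q(\N)=\lim_{\eta\to0}\ \inf\{\,q:\ \|\N'-\N\|_\diamond\le\eta\,\}.
\]
Let $\gamma'$ be the final state of the environment and $S$ the von Neumann
entropy. What survives of the equivalence of [L] and [IF] is the following
elementary fact.

\begin{claim}{E}
$Q(\N)$ is unchanged if $q$ is replaced by the entropy $s=S(\gamma')-S(\gamma)$
given to the environment, with $\gamma$ arbitrary and nothing restored.
Moreover, $0\le Q(\N)\le n\ln2$.
\end{claim}

The upper value is the cost of complete erasure. If $\N$ is unital, that is
$\N(\one)=\one$, the state $\one/d$ does not change and the entropy balance of
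the memory predicts no heat. Our main result concerns these operations.

\begin{claim}{U}
For every $\ep>0$ there is an algorithm that turns a Turing machine $M$ into a
unital operation $\N_M$ on some number $n\ge1$ of qubits, with algebraic matrix
elements, such that:

{\rm(a)} if $M$ halts, a finite bath performs $\N_M$ exactly, with no auxiliary
and $q=0$;

{\rm(b)} if $M$ does not halt, $Q(\N_M)\ge(1-\ep)\,n\ln2$.
\end{claim}

By [E], the gap is the largest possible, up to $\ep$. Two consequences follow.
First, the constant guess $\frac12n\ln2$ is always within $\frac12n\ln2$ of $Q$,
but {\it no algorithm is always within $(\frac12-\ep)n\ln2$}, since it would
decide whether $M$ halts. Second, {\it every computable lower bound on $Q$ is at
most zero on some operation with $Q\ge(1-\ep)n\ln2$}. Otherwise the bound would
be positive on $\N_M$ exactly when $M$ does not halt, and these machines could
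be enumerated.

The closest earlier results are those of Aksak and Turgut ({\it J. Phys.} A 44,
275304, 2011) and of Bedingham and Maroney ({\it New J. Phys.} 18, 113050,
2016). The former determine the possible heats of erasures and of extremal
operations, find that the entropy bound can be far from tight, and leave open
the complete set of restrictions for general operations. The latter, whose model
of a device we use, prove that an excess heat is generic and leave open how to
attain the minimum. By [U], the general problem has no algorithmic solution. The
computable costs of Faist and Renner ({\it Phys. Rev.} X 8, 021011, 2018) belong
to a different model, in which all Gibbs-preserving maps are free by definition.
Undecidability is also known for other problems, such as reachability in general
resource theories (Scandi and Surace, {\tt arXiv:2105.09341}).

The link between maximally mixed environments and Connes' embedding problem is
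due to Haagerup and Musat ({\it Commun. Math. Phys.} 303, 555, 2011; 338, 721,
2015). Together with the theorem ${\rm MIP}^*={\rm RE}$, it suggests
undecidability, but it supplies no heat bound proportional to $n$. Obtaining the
full factor $1-\ep$, against all baths and auxiliaries, is the main work below.

\medskip
Let us first prove [E]. The heat is at least the entropy gained by the bath,
because the Gibbs state minimizes free energy. Since the auxiliary is restored,
subadditivity gives $q\ge s$. Conversely, take any $U$ and $\gamma$. An
arbitrarily small perturbation makes $\gamma$ invertible. Regard this
environment as the auxiliary, and restore it by the usual chain of swaps (Reeb
and Wolf, {\it New J. Phys.} 16, 103011, 2014) with bath systems in the states
$\gamma_j=\gamma'+(j/J)(\gamma-\gamma')$, $j=1,\dots,J$, with Hamiltonians
$-\ln\gamma_j$. The heat is $J^{-1}\sum_j\Tr(\gamma-\gamma')\ln\gamma_j$, which
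tends to $s$ as $J\to\infty$.

Subadditivity also gives $s\ge\ln d-S(\N'(\one/d))\ge0$. Finally, $\N$ is a
finite mixture of extremal operations, each with at most $d$ Kraus operators
(Choi, {\it Linear Algebra Appl.} 10, 285, 1975). It can therefore be performed
with a register that holds the mixing distribution and serves only as a control,
and one pure $d$-level system. Then $s\le\ln d$, which proves [E].

\medskip
We turn to [U], with $\ep<1$ rational. The plan is to encode $M$ in linear
relations between matrices. If $M$ does not halt, these relations force a small
growth of entropy at each step of a random walk. We select a list of $D$ walks
along which the total growth is almost $\ln D$. We then build an operation on
little more than $D$ states which forces every device to obey the relations.

Two published theorems are needed. Below, $\|\cdot\|$ is the operator norm,
$\|\cdot\|_p$ is the Schatten norm, and $\Av$ is a uniform average. A contraction
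is a matrix with operator norm at most $1$. The first theorem is
${\rm MIP}^*={\rm RE}$ (Ji, Natarajan, Vidick, Wright and Yuen,
{\tt arXiv:2001.04383}).

\begin{claim}{G}
From $M$ one can compute a finite two-player game, with question pairs $(u,v)$
and answers $(a,b)$, as follows. If $M$ does not halt, no finite-dimensional
entangled strategy wins with probability above $1/2$. If $M$ halts, there are
projective measurements $\{P^u_a\}$ and $\{\tilde P^v_b\}$ on one
finite-dimensional space such that, for every pair $(u,v)$ that can be asked,
$P^u_a$ commutes with $\tilde P^v_b$, and $P^u_a\tilde P^v_b=0$ if $(a,b)$ loses.
\end{claim}

\noindent
These measurements are the perfect ``projective, consistent, commuting''
strategy of that paper, restricted to the support of the reduced state. The
second theorem is the operator amplification of Jeronimo, Mittal, Roy and
Wigderson (FOCS 2022, {\tt arXiv:2209.07024}), which extends a construction of
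Ta-Shma.

\begin{claim}{W}
Given a finite alphabet $\Sigma$ and $\lambda\in(0,1)$, one can compute a list
$W_0$ of words $y_1\cdots y_\tau$ of a common length, of size
$O(|\Sigma|\lambda^{-2-o(1)})$ as $\lambda\to0$, with this property. For any
contractions $f(y)$ of any common size with $\|\Av_{y\in\Sigma}f(y)\|\le1/2$,
\[
\Big\|\Av_{y_1\cdots y_\tau\in W_0}f(y_\tau)\cdots f(y_1)\Big\|\le\lambda .
\]
\end{claim}

Our first step replaces the game by homogeneous linear relations.

\begin{claim}{A}
From $M$ one can compute a finite set $I$, a rational $\delta\in(0,1)$, and
finitely many relations
\begin{equation}\label{rel}
\sum_{l=1}^Lc_l\,T_{\nu_l}=0,\qquad L\in\{2,4\},\quad c_l\in\{\pm1,\pm\ii\},
\quad \nu_1,\dots,\nu_L\in I\ \mbox{distinct},
\end{equation}
as follows. If $M$ halts, they have a solution in unitary matrices $T_\nu$. If
it does not, then for every solution in contractions and every matrix $Y$ with
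$\|Y\|_2=1$, some $\nu$ has
${\rm Re}\Tr(Y^\dagger T_\nu YT_\nu^\dagger)\le1-\delta$.
\end{claim}

To prove this, let each player in [G] have $\kappa$ possible answers. Let $R_e$
be the set of winning answer pairs for a question pair $e=(u,v)$ that can be
asked. We may assume that no $R_e$ is empty. Indeed, otherwise $M$ does not halt,
and we use instead the game in which Bob must guess Alice's random bit. The
indices are $\nu=(e,\omega)$ with $\omega\in\{\pm1,\pm\ii\}^{R_e}$, and the
relations are:
\begin{enumerate}
\item[(i)] $T_{e,\ii\omega}=\ii\,T_{e,\omega}$;
\item[(ii)] $T_{e,\omega}+T_{e,\omega'}=T_{e,\omega''}+T_{e,\omega'''}$, when the
four strings are distinct and the last two arise from the first two by
exchanging one coordinate;
\item[(iii)] $T_{e,\alpha}=T_{e',\alpha}$, when $e\ne e'$ share Alice's question
and $\alpha$ is a function of her answer alone, restricted to $R_e$ and $R_{e'}$
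respectively; and likewise for Bob.
\end{enumerate}
If $M$ halts, the unitaries
$T_{e,\omega}=\sum_{(a,b)\in R_e}\omega_{ab}P^u_a\tilde P^v_b$ are a solution.

Now consider any solution in contractions. By (ii), $T_{e,\omega}$ is a sum of
functions of single coordinates. By (i), its Fourier expansion is then
$T_{e,\omega}=\sum_{r\in R_e}\omega_rC^e_r$. Put $C^e_r=0$ for $r\notin R_e$. By
(iii), $A^u_a=\sum_bC^e_{ab}$ does not depend on $v$, and $B^v_b=\sum_aC^e_{ab}$
does not depend on $u$. Averaging over functions $\alpha$ of Alice's answer gives
\[
\sum_aA^{u\dagger}_aA^u_a=\Av_\alpha T_{e,\alpha}^\dagger T_{e,\alpha}\le\one,
\]
and similarly for Bob. Let the players share the unit vector with coefficient
matrix $Y$, and use the measurement operators $A^u_a$ and $\overline{B^v_b}$.
Each has one extra outcome, on which he or she answers arbitrarily. The outcome
$(a,b)$ has probability $\|A^u_aYB^{v\dagger}_b\|_2^2$.

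Put $\delta=1/(13\kappa^6)$, and suppose that
${\rm Re}\Tr(Y^\dagger T_\nu YT_\nu^\dagger)>1-\delta$ for all $\nu$. Then
$\|T_\nu Y\|_2$ and $\|YT_\nu^\dagger\|_2$ exceed $1-\delta$, so each extra
outcome has probability at most $2\delta$. Also
$\|T_\nu YT_\nu^\dagger-Y\|_2\le\sqrt{2\delta}$. Hence, for distinct
$r,r'\in R_e$, the matrix
\[
C^e_rYC^{e\dagger}_{r'}=\Av_\omega\ \overline{\omega_r}\,\omega_{r'}
\big(T_{e,\omega}YT_{e,\omega}^\dagger-Y\big)
\]
has $2$-norm at most $\sqrt{2\delta}$. If $(a,b)$ loses, then
$A^u_aYB^{v\dagger}_b$ is a sum of at most $\kappa^2$ such matrices, because a
term with $r=r'$ would require $(a,b)\in R_e$. The players therefore lose with
probability at most $4\delta+2\delta\kappa^6<1/2$. By [G], $M$ halts. This proves
[A].

\medskip
The second step converts [A] into growth of entropy. Take the alphabet
$\X=I\times\{0,1\}$. Call a family of isometries $V_x$, $x\in\X$, between two
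finite-dimensional spaces {\em admissible} if the contractions
$T_\nu=V_{(\nu,0)}^\dagger V_{(\nu,1)}$ satisfy (\ref{rel}). For $\|Y\|_2=1$ we
have
\[
\Big\|\tfrac12\sum_{\sigma=0,1}V_{(\nu,\sigma)}YV_{(\nu,\sigma)}^\dagger\Big\|_2^2
=\tfrac12+\tfrac12{\rm Re}\Tr(Y^\dagger T_\nu YT_\nu^\dagger).
\]
If $M$ does not halt, this is at most $1-\delta/2$ for one $\nu$ and at most $1$
for the others. Every admissible family then obeys
\begin{equation}\label{gap}
\Big\|\Av_{x\in\X}V_xYV_x^\dagger\Big\|_2\le\theta\|Y\|_2,
\qquad\theta=1-\frac{\delta}{4|I|}.
\end{equation}

Choose $k_0$ with $\theta^{k_0}\le1/2$ and apply [W] to $\Sigma=\X^{k_0}$,
decreasing $\lambda$ until $|W_0|\le\lambda^{-2-\ep}$. Fix this $\lambda$. For an
integer $m$ to be chosen later, let $W$ be the list of all concatenations of $m$
members of $W_0$. It has $D\le\lambda^{-(2+\ep)m}$ members, counted with
repetition. They are words over $\X$ of a common length $t$, proportional to $m$.
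For contractions $f(x)$ with $\|\Av_xf(x)\|\le\theta$, we get
\begin{equation}\label{amp}
\Big\|\Av_{x_1\cdots x_t\in W}f(x_t)\cdots f(x_1)\Big\|\le\lambda^m .
\end{equation}

Let $\Omega_j$ be the set of prefixes of length $j$ of the words in $W$, so that
$|\Omega_j|\le D$. Let $\Lambda$ consist of the empty word $\emptyset$ and all
words $wx$ with $w\in\Omega_j$, $j<t$ and $x\in\X$. It contains every $\Omega_j$.
A {\em kernel} is a block matrix $G=[G(w,w')]_{w,w'\in\Lambda}$ whose blocks act
on some finite-dimensional space. For each $j<t$, we impose one {\em test} for
each letter $x$ and one for each relation (\ref{rel}):
\begin{align}
G(wx,w'x)-G(w,w')&=0\qquad\mbox{for all }w,w'\in\Omega_j,\label{t1}\\
\sum_lc_l\,G\big(w(\nu_l,0),\,w'(\nu_l,1)\big)&=0\qquad
\mbox{for all }w,w'\in\Omega_j.\label{t2}
\end{align}
Every kernel of the form $G(w,w')=\delta_{ww'}Y$ passes all tests. Also,
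(\ref{t1}) implies $G(w,w)=G(\emptyset,\emptyset)$ for all $w\in\Lambda$.

\begin{claim}{B}
Suppose that $M$ does not halt. Let $G\ge0$ pass all tests, with
$\Tr G(\emptyset,\emptyset)=1$. Then the state
$G_W=D^{-1}[G(w,w')]_{w,w'\in W}$ satisfies
\[
S(G_W)-S\big(G(\emptyset,\emptyset)\big)\ge2m\ln(1/\lambda).
\]
\end{claim}

For the proof we reconstruct operators from the kernel, as in the hierarchy of
Navascu\'es, Pironio and Ac\'{\i}n ({\it New J. Phys.} 10, 073013, 2008). Write
$G(w,w')=\zeta_w^\dagger\zeta_{w'}$, with all $\zeta_w$ mapping into one
finite-dimensional space $\Hs$. Let $\Hs_j$ be the sum of the ranges of the
$\zeta_w$ with $w\in\Omega_j$, and let $\Pi_j$ project on it. By (\ref{t1}), the
rule $V^j_x\zeta_w=\zeta_{wx}$ for $w\in\Omega_j$ defines an isometry
$V^j_x:\Hs_j\to\Hs$. By (\ref{t2}), these isometries are admissible for each $j$.

Consider the direct sum over $j\le t$ of the spaces of operators on $\Hs_j$, with
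the $2$-norm. Let $f(x)$ map summand $j$ to summand $j+1$ by
\[
Y\mapsto\Pi_{j+1}V^j_xYV^{j\dagger}_x\Pi_{j+1},
\]
and let it vanish on summand $t$. Each $f(x)$ is a contraction, and (\ref{gap})
gives $\|\Av_xf(x)\|\le\theta$. Start in $\Hs_0$ and follow a word $w\in W$. All
its prefixes lie in the sets $\Omega_j$, so the projections have no effect, and
we obtain an isometry $V_w:\Hs_0\to\Hs_t$ with $V_w\zeta_\emptyset=\zeta_w$.

The map $\Psi(Y)=\Av_{w\in W}V_wYV_w^\dagger$ thus preserves the trace and has
norm at most $1$ for $\|\cdot\|_1$. By (\ref{amp}), it has norm at most
$\lambda^m$ for $\|\cdot\|_2$. Riesz--Thorin interpolation for Schatten norms
gives
\[
\|\Psi(Y)\|_p\le\lambda^{2m(1-1/p)}\|Y\|_p,\qquad1<p<2.
\]
For a state $Y$, the R\'enyi entropy $\frac p{1-p}\ln\|Y\|_p$ therefore grows by
at least $2m\ln(1/\lambda)$. Letting $p\to1$, so does $S$. Now take
$Y=\zeta_\emptyset\zeta_\emptyset^\dagger$. It has the same nonzero eigenvalues
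as $G(\emptyset,\emptyset)$, and $\Psi(Y)=\Av_{w\in W}\zeta_w\zeta_w^\dagger$ has
the same nonzero eigenvalues as $G_W$. This proves [B].

\medskip
The third step builds the tests into an operation. Introduce operator symbols
$Z_w$, $w\in\Lambda$. We define scalar matrices $K_w$ by describing
$\mathbf K=\sum_wK_w\otimes Z_w$, which is a direct sum of three kinds of blocks.
For each $w\in\Lambda$ there is a $1\times1$ {\em reference} block with entry
$Z_w$. For each member $w$ of the list $W$ there are $N$ further $1\times1$
{\em main} blocks with entry $Z_w$, where $N$ is fixed below. Lastly, there is
one block for each test.

Each test has the form $\sum_{l=1}^Lc_lG(wy_l,w'y'_l)=0$ for $w,w'\in\Omega_j$.
Here $L\in\{2,4\}$ and $|c_l|=1$, the $y_l$ are distinct words of length at most
one, and so are the $y'_l$. Let $F$ be the unitary Fourier matrix indexed by
$\Omega_j$. The block of the test has columns $(0,w)$ and $(1,w)$ and rows
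$(l,w)$, with $w\in\Omega_j$, and acts by
\begin{align*}
|0,w\rangle&\mapsto L^{-1/2}\sum_l|l,w\rangle\otimes Z_{wy_l},\\
|1,w'\rangle&\mapsto L^{-1/2}\sum_{l,w}c_lF_{ww'}|l,w\rangle\otimes Z_{w'y'_l}.
\end{align*}
The diagonal entries of $\mathbf K^\dagger\mathbf K$ are averages of terms
$Z_w^\dagger Z_w$. Its only other entries that are not identically zero are those
between $(0,w)$ and $(1,w')$, namely
\begin{equation}\label{off}
\frac{F_{ww'}}L\sum_lc_l\,Z_{wy_l}^\dagger Z_{w'y'_l},
\end{equation}
and their adjoints. No entry of $F$ vanishes. Hence $\mathbf K$ is an isometry
exactly when all $Z_w$ are isometries and the kernel $Z_w^\dagger Z_{w'}$ passes
all tests. The Fourier matrix allows $|\Omega_j|^2$ equations to be imposed with
at most $4|\Omega_j|$ rows.

Replacing $Z_w^\dagger Z_{w'}$ by $\delta_{ww'}$ in this calculation gives
$\sum_wK_w^\dagger K_w=\one$. Since the $y_l$ are distinct, and so are the
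$y'_l$, the matrix $\sum_wK_wK_w^\dagger$ equals $2/L$ times the identity on each
test block. It equals $1$ on the other blocks. Thus
$\N_0(\rho)=\sum_wK_w\rho K_w^\dagger$ preserves the trace, and
$\N_0(\one)\le\one$.

The reference and test blocks together have at most $CmD$ rows, for a computable
integer $C$ independent of $m$. Let $d=2^n$ be the least power of two with
$d\ge m^2D$, and put $N=\lfloor d/D\rfloor-Cm-1$, which is positive for large
$m$. Then $\mathbf K$ has fewer than $d$ rows, and no more columns than rows.
Moreover,
\begin{equation}\label{size}
\frac{ND}d\ge1-\phi,\quad\mbox{where }\phi=\frac{Cm+2}{m^2},\qquad
\ln d\le\ln(2m^2)+(2+\ep)m\ln\frac1\lambda .
\end{equation}
Label the rows, and also the columns, by distinct basis states of $\C^d$, placing
the $1\times1$ blocks on the diagonal. Let $\A$ be the span of the column labels
and $\Pi$ its projector. The operation in [U] is
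\begin{equation}\label{op}
\N_M(\rho)=\N_0(\Pi\rho\Pi)+\Tr[(\one-\Pi)\rho]\ \frac{\one-\N_0(\Pi)}{d-\dim\A}.
\end{equation}
It is completely positive, trace-preserving and unital, and its matrix elements
are algebraic. Its construction does not require knowing whether $M$ halts.

\medskip
Suppose now that $M$ halts. Take unitaries $T_\nu$ on $\C^h$ from [A], and put
$V_{(\nu,0)}=\one$ and $V_{(\nu,1)}=T_\nu$. Draw independent uniform signs
$\chi_{j,\nu}$ and $\chi_j$, for $1\le j\le t$ and $\nu\in I$. Define
$Z_\emptyset=\one$ and, for $w\in\Omega_{j-1}$,
\[
Z_{w(\nu,\sigma)}=\chi_{j,\nu}\,\chi_j^{\sigma}\,V_{(\nu,\sigma)}Z_w .
\]
For every choice of signs, the kernel $Z_w^\dagger Z_{w'}$ satisfies (\ref{t1}).
It satisfies (\ref{t2}) because
$Z_{w(\nu,0)}^\dagger Z_{w'(\nu,1)}=\chi_jZ_w^\dagger T_\nu Z_{w'}$. So
$\mathbf K$ is an isometry on $\A\otimes\C^h$, and we extend it to a unitary on
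$\C^d\otimes\C^h$.

Distinct words carry distinct monomials in the signs. The average of
$h^{-1}\Tr Z_w^\dagger Z_{w'}$ is therefore $\delta_{ww'}$, whatever the unknown
matrices $T_\nu$ are. With $\C^h$ maximally mixed, our random unitary thus
performs a unital operation that agrees with $\N_0$ on $\A$. By unitality it
sends $\one-\Pi$ to $\one-\N_0(\Pi)$.

Precede it by a unitary that is the identity on $\A$ and, on $\A^\perp$, a random
sign times a random Weyl (generalized Pauli) operator. On average, this removes
the coherences between $\A$ and $\A^\perp$ and completely depolarizes $\A^\perp$.
The result is exactly (\ref{op}). All the random choices can be read from a
finite maximally mixed register. This register and $\C^h$ form a bath with zero
Hamiltonian, so $q=0$. This proves (a).

\medskip
Suppose instead that $M$ does not halt. Take any $U$ and $\gamma$ with
$\|\N'-\N_M\|_\diamond\le\eta$. In what follows, the constants in $O(\cdot)$
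depend on the construction of $\N_M$, but not on the environment or its
dimension. For basis states $a,b$ of $\C^d$, put
$\xi_{ab}=\langle a|U|b\rangle\gamma^{1/2}$. Then
\begin{equation}\label{xi}
\Tr\xi_{ab}^\dagger\xi_{a'b'}=\langle a'|\N'(|b'\rangle\langle b|)|a\rangle,
\qquad\sum_a\xi_{ab}^\dagger\xi_{ab'}=\delta_{bb'}\gamma ,
\end{equation}
and in particular $\|\xi_{ab}\|_2\le1$. Write $\xi_w$ for the entry at the
reference block of $w$. For columns $b,b'$ in $\A$, the first expression in
(\ref{xi}) is within $\eta$ of $\sum_w\overline{(K_w)_{ab}}(K_w)_{a'b'}$.
Expanding the squared norm gives
\begin{equation}\label{close}
\Big\|\xi_{ab}-\sum_w(K_w)_{ab}\,\xi_w\Big\|_2=O(\sqrt\eta)
\qquad\mbox{for $b$ in }\A .
\end{equation}
Insert this in the second identity of (\ref{xi}), and use (\ref{off}) and
$\|YY'\|_1\le\|Y\|_2\|Y'\|_2$. We find that the positive kernel
$G_0(w,w')=\xi_w^\dagger\xi_{w'}$ satisfies $G_0(w,w)=\gamma$ and all the tests,
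up to errors $O(\sqrt\eta)$ in trace norm.

These errors can be removed. Let $\mathcal P$ be the orthogonal projection on the
space of scalar $\Lambda\times\Lambda$ matrices $g$ such that both $g$ and
$g^\dagger$ pass all tests. It commutes with taking adjoints, and
$g-\mathcal Pg$ is a fixed linear function of the left-hand sides of (\ref{t1})
and (\ref{t2}) and their adjoint counterparts. So
$G_1=(\mathcal P\otimes{\rm id})G_0$ is Hermitian and passes all tests, and
$\Delta=|G_1-G_0|$ has trace $O(\sqrt\eta)$. We have $G_1\ge-\Delta$, and the
pinching inequality gives
$\Delta\le|\Lambda|\,\one\otimes\sum_w\Delta(w,w)$. Hence
\[
G=G_1+|\Lambda|\,\one\otimes\sum_w\Delta(w,w)
\]
is positive and still passes all tests. After normalization it meets the
hypotheses of [B], and $\|G-G_0\|_1=O(\sqrt\eta)$.

The main blocks form $N$ copies of the list $W$. Let the input be uniform on the
$D$ basis states $b$ of one copy. The environment then ends in the state
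$\gamma_*=D^{-1}\sum_{a,b}\xi_{ab}\xi_{ab}^\dagger$. It has the same nonzero
eigenvalues as the block matrix $\Gamma=D^{-1}[\xi_{ab}^\dagger\xi_{a'b'}]$,
whose indices $(a,b)$ take $dD$ values. By (\ref{xi}), tracing out this index
from $\Gamma$ leaves $\gamma$. So $S(\gamma_*)-S(\gamma)$ is the conditional
entropy of the index, given the environment, in the state $\Gamma$. The left-hand
side of [B] is the same conditional entropy in the state $G_W$, padded with
zeros.

By (\ref{close}), these two states are at distance $z=O(\sqrt\eta)$ in trace
norm. For $z\le1$, their conditional entropies differ by at most
$4z\ln(dD)+2h_2(z)$, where $h_2$ is the binary entropy (Alicki and Fannes,
{\it J. Phys.} A 37, L55, 2004). This bound does not involve the dimension of the
environment. Therefore
\[
S(\gamma_*)-S(\gamma)\ge2m\ln(1/\lambda)-o(1)\qquad\mbox{as }\eta\to0,
\]
uniformly over all devices.

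For any remaining basis input, subadditivity shows that the entropy of the
environment falls by at most $\ln d$. The input $\one/d$ is a mixture of the $N$
copies and these remaining states. Concavity of $S$, together with [E] and
(\ref{size}), now gives
\[
\frac{Q(\N_M)}{\ln d}\ \ge\
\frac{(1-\phi)\,2m\ln(1/\lambda)}{\ln(2m^2)+(2+\ep)m\ln(1/\lambda)}-\phi .
\]
As $m\to\infty$, the right-hand side tends to $2/(2+\ep)>1-\ep$. It is explicit,
so the algorithm can choose $m$ with $N\ge1$ for which it exceeds $1-\ep$. This
proves (b) and completes the proof of [U].

\medskip
We close with the scope of the result. It concerns one use of an operation, in
the limit of vanishing error, and the number of qubits depends on $M$ and $\ep$.
We make no claim for a fixed number of qubits, or for an error tolerance fixed
independently of the operation. Touchette's conclusion about erasure is
untouched, and by [E] the least heat always equals the least entropy handed to
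the environment. What fails for quantum memories is the possibility of deducing
this common value from the operation. In the worst case, no calculation improves
by any fixed fraction on the trivial bounds $0$ and $nkT\ln2$.

\bigskip

\end{document}
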